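\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\bl}{{\bullet}}
\newcommand{\wh}{{\circ}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\R}{\mathcal{R}}

\title{Planar constellations with an alternating boundary:\\
  a short proof of the rational parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Bouttier and Carrance found a rational parametrization for the
  generating function of planar $m$-constellations with an alternating
  boundary. Their proof applies the kernel method to a catalytic
  equation, and takes the spectral curve of the two-matrix model as an
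  input.

  We give a short proof of their theorem which assumes no enumerative
  result. Erasing every other boundary edge turns a bridgeless
  alternating boundary into a monochromatic one, and this bijection
  replaces the kernel method. The monochromatic case is then settled
  by one integration by parts and one exponentiation of formal series.
\end{abstract}

\section{Introduction}

\paragraph{Context and motivations.}

In a hypermap with a boundary, the inner faces are properly colored in
black and white, while the color of the boundary may change from one
edge to the next. The boundary is monochromatic if its color never
changes, of Dobrushin type if it consists of a black arc and a white
arc, and alternating if its color changes at every step. Bouttier and
Carrance~\cite{BC} introduced the alternating case in view of the
scaling limit of Eulerian triangulations, and solved it for
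constellations.

Their proof has two layers. They first derive a catalytic equation for
boundaries made of a monochromatic arc and an alternating arc, and use
the kernel method to express the alternating generating function
through the monochromatic one. They then quote the rational
parametrization of the latter, known as the spectral curve. Most of
the difficulty lies in this second ingredient, which was obtained from
loop equations by Eynard~\cite[Theorem~8.3.1]{Eynard}, and by cutting
hypermaps along geodesics by Albenque and Bouttier~\cite{AB}.

The subject has since grown in several directions. Baillard, Carrance
and Eynard~\cite{BCE} handle general hypermaps with an alternating
boundary by eliminating two catalytic variables,
Chebasov~\cite{Chebasov} counts constellations with two alternating
boundaries, and Bouttier, Eynard and Lejeune~\cite{BEL} study
boundaries with a given number of color changes. For the theorem
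of~\cite{BC} itself, the original argument, revisited
in~\cite[Section~2.2]{BCE}, is the simplest that we know of.

Here we simplify both layers. The first becomes an elementary
bijection. For the second, we take the exponential formula for
Dobrushin boundaries discovered in~\cite{AB} as an ansatz, and observe
that a few lines suffice to check it against Tutte's recursion. The
resulting proof is self-contained, and involves no kernel, elimination,
complex analysis or geodesics.

\paragraph{Main result.}

Fix integers $m\geq2$ and $d\geq1$. We consider connected planar maps
with a distinguished corner, the \emph{root}. The face containing the
root is the \emph{boundary}, and the other faces are \emph{inner}.
Such a map becomes an \emph{$m$-constellation with a boundary}, or
\emph{constellation} for short, when each edge is given one black side
and one white side in such a way that every inner face is of one of
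two kinds:
\begin{itemize}
\item \emph{black}: all its sides are black, and its degree is $m$;
\item \emph{white}: all its sides are white, and its degree is $mi$
  with $1\leq i\leq d$.
\end{itemize}
The \emph{word} of a constellation lists the colors $\bl,\wh$ of the
sides lying in the boundary, read clockwise around the map from the
root. It is the boundary condition of~\cite{BC}. The \emph{weight} of
a constellation has a factor $t$ for each vertex and a factor $x_i$
for each white inner face of degree $mi$.

Let $A_r$ be the total weight of the constellations with the
alternating word $(\wh\bl)^r$. Only the map with one vertex and no
edge has the empty word, so that $A_0=t$. Define series
$V,\alpha_1,\ldots,\alpha_d$ in $\mathbb{Q}[t][[x_1,\ldots,x_d]]$ by
\begin{equation}
  \label{eq:V}
  V=t+\sum_{i=1}^d\binom{mi-1}{i}x_iV^{(m-1)i},\qquad
  \alpha_k=\sum_{i=k}^d\binom{mi-1}{i-k}x_iV^{(m-1)i+k-1},
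\end{equation}
and put
\begin{equation}
  P(s):=1+\sum_{k=1}^d\alpha_ks^k,\qquad Q(s):=1+Vs.
\end{equation}

\begin{thm}[{Bouttier and Carrance~\cite[Theorem~1]{BC}}]
  \label{thm:main}
  The series $A(w):=\sum_{r\geq0}A_rw^{r+1}$ is algebraic over
  $\mathbb{Q}(t,x_1,\ldots,x_d,w)$. As formal power series in $s$, we
  have
  \begin{equation}
    \label{eq:main}
    A(w(s))=1-\frac{P(s)^{m-1}}{Q(s)},\qquad\text{where}\qquad
    w(s):=s\,\frac{P(s)^{m-2}}{Q(s)^2}.
  \end{equation}
\end{thm}

\paragraph{Outline.}

Section~\ref{sec:peeling} recalls what happens when a boundary edge is
removed. Section~\ref{sec:bijection} reduces alternating boundaries to
monochromatic ones. Section~\ref{sec:param} treats the monochromatic
case and completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:conc} comments on the scope of the method.

\section{Reminders on peeling}
\label{sec:peeling}

The word of a constellation and the degrees of its white inner faces
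determine its number of white sides, which is its number of edges.
The total weight of the constellations with a given word is therefore
a well-defined element of $\mathbb{Q}[t][[x_1,\ldots,x_d]]$. We work
in the larger ring $\R:=\mathbb{Q}(t)[[x_1,\ldots,x_d]]$, in which $V$
is invertible.

\begin{lem}
  \label{lem:div}
  If a constellation has word $\bl^n$, then $m$ divides $n$.
\end{lem}

\begin{proof}
  There are as many black sides as white sides, and the inner faces
  contribute a multiple of $m$ to each count.
\end{proof}

An edge with a side in the boundary can be removed in one of two ways,
depending on where its other side lies.

\emph{Opening a face.} Suppose that the word is $\uu\,\wh\,\vv$ and
that an inner face, necessarily black, lies behind the displayed side.
Removing the edge merges this face with the boundary, and the word
becomes $\uu\,\bl^{m-1}\vv$. Conversely, in any constellation with the
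latter word, we can \emph{close} the factor $\bl^{m-1}$ by drawing in
the boundary face a new edge which encloses these $m-1$ sides. The two
operations are mutually inverse and preserve the weight. In the same
way, opening a white face of degree $mi$ replaces a letter $\bl$ by
$\wh^{mi-1}$ and divides the weight by $x_i$.

\emph{Cutting a bridge.} An edge with both sides in the boundary is
called a \emph{bridge}. Displaying these two sides, the word reads
$\uu\,\bl\,\vv\,\wh\,\uu'$ or $\uu\,\wh\,\vv\,\bl\,\uu'$. By
planarity, removing the edge leaves two constellations, with words
$\vv$ and $\uu\uu'$. Every such pair arises exactly once, and the
weights multiply.

Let $D_{p,q}$ be the total weight of the constellations with the
Dobrushin word $\bl^p\wh^q$. These series obey a classical recursion
of Tutte type, see for instance~\cite[Chapter~8]{Eynard}.

\begin{lem}
  \label{lem:tutte}
  The family $(D_{p,q})_{p,q\geq0}$ is the only family in $\R$ such
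  that $D_{0,0}=t$ and, for all $p,q\geq0$,
  \begin{align}
    D_{p+1,0}&=\sum_{i=1}^d x_iD_{p,mi-1},\label{eq:T1}\\
    D_{p,q+1}&=D_{p+m-1,q}+\sum_{\substack{a,b\geq0\\a+b=p-1}}D_{a,0}D_{b,q}.
    \label{eq:T2}
  \end{align}
\end{lem}

\begin{proof}
  The word $\bl^{p+1}$ allows no bridge, and opening the white face
  behind its last letter gives~\eqref{eq:T1}. In the word
  $\bl^p\wh^{q+1}$, consider the first white side. Either a black face
  lies behind it, and we open that face, or it belongs to a bridge,
  whose removal leaves words $\bl^a$ and $\bl^b\wh^q$ with $a+b=p-1$.
  This gives~\eqref{eq:T2}.

  Let $I$ be the ideal $(x_1,\ldots,x_d)$, and suppose that two
  solutions agree modulo $I^n$, as they do for $n=0$. By~\eqref{eq:T1}
  and the initial condition, their terms with $q=0$ agree modulo
  $I^{n+1}$. By~\eqref{eq:T2} and induction on $q$, so do all their
  terms. Hence the two solutions are equal.
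\end{proof}

\section{From alternating to monochromatic boundaries}
\label{sec:bijection}

We record the constellations with a black boundary in the series
\begin{equation}
  F(u):=\sum_{p\geq0}D_{mp,0}\,u^{p+1}.
\end{equation}
It turns out that $F$ also counts alternating boundaries, provided
that bridges are forbidden.

\begin{lem}
  \label{lem:bij}
  For every $p\geq0$, there is a weight-preserving bijection between
  the constellations with word $\bl^{mp}$ and the bridgeless
  constellations with word $(\wh\bl)^p$.
\end{lem}

\begin{proof}
  Write $\bl^{mp}=(\bl^{m-1}\bl)^p$ and close the $p$ displayed
  factors $\bl^{m-1}$. The word becomes $(\wh\bl)^p$. Each white side
  of the boundary has a new black face behind it, so there is no
  bridge. This construction preserves the weight, and it is injective
  since opening the new faces undoes it.

  For surjectivity, let $M$ be bridgeless with word $(\wh\bl)^p$. We
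  must show that a face can be opened at each of its $p$ white
  boundary sides in turn. After $k<p$ openings the word is
  $\bl^{mk}(\wh\bl)^{p-k}$, and the sides that were not in the
  boundary of $M$ occupy the positions $j\in\{1,\ldots,mk\}$ not
  divisible by $m$. Suppose that the first white side now belongs to a
  bridge. As $M$ has no bridge, the black side of this edge is at one
  of those positions $j$. Cutting the bridge then detaches a
  constellation with word $\bl^{mk-j}$, contrary to
  Lemma~\ref{lem:div}. So the next opening is possible.
\end{proof}

We restore the bridges by the usual substitution into a core, a
technique which goes back to Tutte~\cite{Tutte}.

\begin{prop}
  \label{prop:core}
  We have
  \begin{equation}
    \label{eq:core}
    A(w)=\bigl(1-A(w)\bigr)\,F\!\left(\frac{w}{(1-A(w))^2}\right).
  \end{equation}
\end{prop}

\begin{proof}
  Take a constellation with an alternating word. Its \emph{core} is
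  the component of the root vertex once all bridges are removed. A
  bridge incident to the core, together with everything beyond it, is
  a \emph{branch}.

  A branch occupies a factor of the word whose first and last letters
  differ. This factor thus has even length, and equals
  $\wh(\bl\wh)^r\bl$ or $\bl(\wh\bl)^r\wh$ for some $r\geq0$,
  according to the parity of its position. In both cases, the
  constellations that can lie beyond the bridge have total weight
  $A_r$, because moving the root by one corner turns $(\bl\wh)^r$ into
  $(\wh\bl)^r$. With $w$ marking half the number of boundary sides,
  the branches at a given position are therefore counted by $A(w)$.

  Erasing factors of even length preserves alternation, so the core is
  a bridgeless constellation with word $(\wh\bl)^p$ for some $p\geq0$.
  Conversely, the constellations with a given core are obtained, once
  each, by inserting an arbitrary sequence of branches at each of the
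  $2p+1$ places before, between and after the letters of its word. By
  Lemma~\ref{lem:bij},
  \begin{equation}
    \sum_{r\geq0}A_rw^r=\sum_{p\geq0}\frac{D_{mp,0}\,w^p}{(1-A(w))^{2p+1}},
  \end{equation}
  and multiplying by $w$ gives~\eqref{eq:core}.
\end{proof}

\section{Rational parametrizations}
\label{sec:param}

It remains to compute $F$. The following statement is the known
spectral curve~\cite{Eynard,AB} in the case of constellations, which
we prove from Lemma~\ref{lem:tutte}.

\begin{prop}
  \label{prop:mono}
  We have
  \begin{equation}
    \label{eq:mono}
    1+F\!\left(\frac{s}{P(s)^m}\right)=\frac{Q(s)}{P(s)^{m-1}}.
  \end{equation}
\end{prop}

Consider the Laurent polynomials
\begin{equation}
  \xi(z):=zP(z^{-m})=z+\sum_{k=1}^d\alpha_kz^{1-mk},\qquad
  \eta(z):=z^{m-1}Q(z^{-m})=\frac Vz+z^{m-1}.
\end{equation}
We have $1/\xi=z^{-1}+O(z^{-2})$ in $\R[[z^{-1}]]$ and
$1/\eta=z/V+O(z^2)$ in $\R[[z]]$. The substitutions $x=\xi(z)$ and
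$y=\eta(z)$ are thus isomorphisms $\R((x^{-1}))\to\R((z^{-1}))$ and
$\R((y^{-1}))\to\R((z))$ which preserve the order of a series. This
lets us \emph{define} $Y\in\R((x^{-1}))$ and $X\in\R((y^{-1}))$ by
\begin{equation}
  Y(\xi(z))=\eta(z),\qquad X(\eta(z))=\xi(z).
\end{equation}
Their first terms are easy to find. On the one hand,
$\eta-\xi^{m-1}=O(z^{-1})$. On the other hand, the binomial theorem
and~\eqref{eq:V} give
\[
  \sum_{i=1}^dx_i\eta^{mi-1}
  =\sum_{i,j}\binom{mi-1}{j}x_iV^{mi-1-j}z^{1-m(i-j)}
  =\sum_{k=1}^d\alpha_kz^{1-mk}+\frac{V-t}{V}z+O(z^2),
\]
which is $\xi-t/\eta+O(z^2)$. Therefore
\begin{equation}
  \label{eq:lead}
  Y(x)=x^{m-1}+O(x^{-1}),\qquad
  X(y)=\sum_{i=1}^dx_iy^{mi-1}+\frac ty+O(y^{-2}).
\end{equation}

The two series are tied together by a symmetry, analogous to the
Schur--Jabotinsky form of Lagrange inversion (see~\cite{Gessel16}).

\begin{lem}
  \label{lem:sym}
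  For all $p,q\geq1$, we have
  $\frac1q[x^{-p}]Y(x)^q=\frac1p[y^{-q}]X(y)^p$.
\end{lem}

\begin{proof}
  Formal residues transform according to
  \[
    [x^{-1}]f(x)=[z^{-1}]f(\xi)\xi',\qquad
    [y^{-1}]g(y)=-[z^{-1}]g(\eta)\eta'.
  \]
  Indeed, $\xi^n\xi'$ and $\eta^n\eta'$ are derivatives for $n\neq-1$,
  while $\xi'/\xi=z^{-1}+O(z^{-2})$ and $\eta'/\eta=-z^{-1}+O(1)$ in
  their respective rings. Taking $f=px^{p-1}Y^q$ and $g=qy^{q-1}X^p$,
  we get
  \[
    p[x^{-p}]Y^q-q[y^{-q}]X^p
    =[z^{-1}]\bigl((\xi^p)'\eta^q+\xi^p(\eta^q)'\bigr).
  \]
  This is the residue of the derivative of a Laurent polynomial, hence
  zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
  Let $\ell_{p,q}$ be the common value in Lemma~\ref{lem:sym}, and
  define $L$ and $h_{p,q}$ by
  \begin{equation}
    \label{eq:L}
    L:=\sum_{p,q\geq1}\frac{\ell_{p,q}}{x^py^q},\qquad
    e^L=1+\sum_{p,q\geq0}\frac{h_{p,q}}{x^{p+1}y^{q+1}}.
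  \end{equation}
  We claim that $h_{p,q}=D_{p,q}$. Comparing coefficients of $y^{-1}$
  gives $h_{p,0}=\ell_{p+1,1}$. In view of~\eqref{eq:lead}, it follows
  that $h_{0,0}=[y^{-1}]X=t$ and
  \begin{equation}
    \label{eq:Yh}
    Y(x)=x^{m-1}+\sum_{a\geq0}\frac{h_{a,0}}{x^{a+1}}.
  \end{equation}

  In the ring $\R((x^{-1}))[[y^{-1}]]$, the terms of
  $\log(1-Y/y)=-\sum_{q\geq1}Y^q/(qy^q)$ with a negative power of $x$
  add up to $-L$. So $L+\log(1-Y/y)$ contains no negative power of
  $x$, and neither does its exponential $(1-Y/y)e^L$. Extracting the
  coefficient of $x^{-p-1}y^{-q-2}$ from this product with the help
  of~\eqref{eq:Yh}, we find
  \[
    h_{p,q+1}-h_{p+m-1,q}-\sum_{a+b=p-1}h_{a,0}h_{b,q}=0 .
  \]
  By Lemma~\ref{lem:sym}, the same reasoning in
  $\R((y^{-1}))[[x^{-1}]]$ shows that $(1-X/x)e^L$ contains no
  negative power of $y$. Extracting the coefficient of
  $x^{-p-2}y^{-1}$ with the help of~\eqref{eq:lead}, we find
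  \[
    h_{p+1,0}-\sum_{i=1}^dx_ih_{p,mi-1}=0 .
  \]
  These are the relations~\eqref{eq:T2} and~\eqref{eq:T1}, so the
  claim follows from Lemma~\ref{lem:tutte}.

  By Lemma~\ref{lem:div}, equation~\eqref{eq:Yh} now reads
  $Y(x)=x^{m-1}(1+F(x^{-m}))$. Substituting $x=\xi(z)$ gives
  $1+F(\xi^{-m})=\eta/\xi^{m-1}$, which is~\eqref{eq:mono} with
  $s=z^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:core}, the series $A(w(s))$ solves the
  equation
  \begin{equation}
    \label{eq:fix}
    G=(1-G)\,F\!\left(\frac{w(s)}{(1-G)^2}\right),\qquad G\in s\R[[s]].
  \end{equation}
  The solution is unique: since $F(0)=0$ and $w(0)=0$, the right-hand
  side modulo $s^{n+1}$ depends only on $G$ modulo $s^n$. Now take
  $G=1-P^{m-1}/Q$. Then $w(s)/(1-G)^2=s/P^m$, and by
  Proposition~\ref{prop:mono} the right-hand side of~\eqref{eq:fix}
  equals
  \[
    \frac{P^{m-1}}{Q}\left(\frac{Q}{P^{m-1}}-1\right)=G.
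  \]
  This proves~\eqref{eq:main}.

  By~\eqref{eq:V}, the series $V$ and $\alpha_k$ are algebraic over
  $\mathbb{Q}(t,x_1,\ldots,x_d)$. The compositional inverse $s(w)$ of
  $w(s)=s+O(s^2)$ is a root of the nonzero polynomial
  $sP(s)^{m-2}-wQ(s)^2$, so it is algebraic over
  $\mathbb{Q}(t,x_1,\ldots,x_d,w)$. The same then holds for $A(w)$,
  which by~\eqref{eq:main} is a rational function of $s(w)$, $V$ and
  the $\alpha_k$.
\end{proof}

\begin{rem}
  The proof of Lemma~\ref{lem:sym} shows that
  $pq\,\ell_{p,q}=\sum_{n\in\mathbb{Z}}n\,([z^n]\xi^p)([z^{-n}]\eta^q)$.
  Thus~\eqref{eq:L}, with $h_{p,q}=D_{p,q}$, is the exponential
  formula of Albenque and Bouttier~\cite[Section~1.3]{AB}, up to
  notation. They reach it through slices, cylinders and a further
  decomposition into blobs, and we contribute only the direct
  verification. Splitting a logarithm according to the sign of the
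  exponents is the Wiener--Hopf factorization familiar from Spitzer's
  identity~\cite{Spitzer}, used here in the formal version of
  Gessel~\cite{Gessel80}.
\end{rem}

\begin{rem}
  Proposition~\ref{prop:core} is equivalent to the two relations
  $w=x^{m-2}/Y(x)^2$ and $A(w)=1-x^{m-1}/Y(x)$ which the kernel method
  produces in~\cite[Section~4]{BC}. It gives them a combinatorial
  meaning: $x^{-m}=w/(1-A)^2$ is the weight of two consecutive sides
  of the core, each followed by a sequence of branches. A variant of
  the case $p=1$ of Lemma~\ref{lem:bij} is used
  in~\cite[Appendix~A]{BC}.
\end{rem}

\section{Conclusion}
\label{sec:conc}

Theorem~\ref{thm:main} comes down to two facts. A bridgeless
alternating boundary is a black boundary along which black faces have
been closed, and the two Tutte equations for Dobrushin boundaries are
solved by one and the same exponential.

Bouttier and Carrance asked for a bijective approach to their result.
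Section~\ref{sec:bijection} supplies one for the passage from
alternating to monochromatic boundaries. Our proof of
Proposition~\ref{prop:mono} is a verification, but a reader who wants
bijections throughout may replace it with the longer derivation
of~\cite{AB}.

Lemma~\ref{lem:bij} is particular to constellations. For other face
degrees, a black face may share several edges with an alternating
boundary, and removing these edges disconnects the map. This agrees
with the finding of~\cite{BCE} that the relation between the
alternating and monochromatic series is less direct in general. It
would be interesting to know whether a decomposition along such faces
can explain the parametrization obtained there for Ising
quadrangulations.

\end{document}
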